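# Garside monoids need not be tame

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Garside element $\Delta$ is *tame* if the largest number $\|\Delta^n\|$ of atoms in a factorization of $\Delta^n$ is $O(n)$. Sibert conjectured in 2004 that every Garside monoid has a tame Garside element. We disprove this and determine how fast $\|\Delta^n\|$ can grow. Among Garside monoids with $\|\Delta\|\le 2d$, where $d\ge2$, the fastest possible growth is $n\exp\big(\Theta((\log n)^{1-1/d})\big)$. We also prove that positive conjugacy classes are finite in every Garside monoid, which was known for tame ones.

## 1. Introduction

A *Garside monoid* is a cancellative atomic monoid $M$, with lcms and gcds on both sides, that contains a *Garside element*: an element $\Delta$ whose left and right divisors coincide, are finite in number, and generate $M$. These divisors are the *simple elements*. The *norm* $\|g\|$ is the largest number of atoms in a factorization of $g$. It satisfies $\|gg'\|\ge\|g\|+\|g'\|$.

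We use the following standard facts [De, DDGKM].

- $M$ embeds in its group of fractions $G$, and conjugation by $\Delta$ preserves $M$.
- The relation $x\le y\iff x^{-1}y\in M$ is a lattice order on $G$. It is invariant under left multiplication, and under right multiplication by $\Delta^{\pm1}$.
- If $M\neq\{1\}$, as we always assume, then $\sup g=\min\{m\in\mathbb Z: g\le\Delta^m\}$ exists for every $g\in G$ and is subadditive.
- Each $\Delta^n$ has finitely many divisors.
- $M$ is presented by its simple elements and the relations $s\cdot t=(st)$ for which $st$ is simple.

### The problem and previous results

Charney, Meier and Whittlesey [CMW] call $\Delta$ *tame* if $\|\Delta^n\|\le cn$ for some $c$ and all $n\ge1$. Under this hypothesis they proved that $G$ is translation discrete and that its solvable subgroups are virtually abelian.

Tameness is clear if $M$ has an additive length function that is positive on atoms, as spherical Artin monoids do. Not every Garside monoid has one: Picantin's monoid $\langle x,y\mid xyxyx=y^2\rangle$ does not [Pi]. Sibert [S2] gave general criteria for tameness and made the following conjecture, also recorded in [Le, §7].

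**Conjecture (Sibert).** Every Garside monoid has a tame Garside element.

Sibert also showed that tameness implies that positive conjugacy classes are finite, the hypothesis of his root extraction algorithm [S1]; see [Le, §8]. Lee [Le] later proved translation discreteness and solved the root problem without these hypotheses, leaving the conjecture open. To my knowledge no superlinear example was known, and the only general upper bound for $\|\Delta^n\|$ was the exponential one obtained by counting divisors.

### New results

**Theorem A.** There is a Garside monoid with $126$ atoms, $772$ simple elements and $\|\Delta\|=4$ that has no tame Garside element. The value $4$ is minimal: if $\|\Delta\|\le3$, then $\|\Delta^n\|\le 3n$.

**Theorem B.** For each $d\ge2$ there are constants $c_d,C_d>0$ with the following properties.

1. Some Garside monoid with $\|\Delta\|=2d$ satisfies, for all large $n$,
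$$\|\Delta^n\|\ge n\exp\big(c_d(\log n)^{1-1/d}\big).$$
2. Every Garside monoid with $\|\Delta\|\le2d$ satisfies, for all $n\ge3$,
$$\|\Delta^n\|\le n\exp\big(C_d(\log n)^{1-1/d}\big).$$

In particular, $\|\Delta^n\|=n^{1+o(1)}$ in every Garside monoid.

**Theorem C.** In any Garside monoid, if $g,g'\in M$ are conjugate in $G$, then $\sup g\le\|\Delta\|\cdot\sup g'$. Hence each conjugacy class of $G$ contains only finitely many elements of $M$.

Like the conjecture, Theorem A concerns the monoid. We do not decide whether its group of fractions has some other Garside structure that is tame.

### The idea

Our relations resemble those of Gobet's Garside structure on torus knot groups [Go]. There a central Garside element has two factorizations, $\rho_n^m=(\rho_1\rho_n^q)^n$, which share an atom but have different numbers of letters. Cancelling the shared atoms gives a relation that changes the number of letters. The smallest case is $b^3=abab$, which gives $b^2=aba$. Gobet's monoids are still tame, because suitable weights on the atoms balance the relations.

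Our monoids have a similar overlap, in the form
$$\Delta=x\,a'b'=x\,\bar x\,ab .$$
We arrange many such overlaps so that the long words produced by one exchange can be fed into the next. The gain then compounds across scales.

To check the Garside axioms we use partial products, as in [DDGKM, Ch. VI] and [HH]. The pasting in Section 3 is modelled on Greechie's construction of orthomodular lattices [Gr], and the link between those lattices and Garside groups is due to Rump [Ru]. The ladders of Section 5 were suggested by the notion of tropical rank [DSS]. Everything needed beyond the standard facts above is proved here.

## 2. Garside monoids from commutative partial products

Let $E$ be a finite set with elements $1\ne\Delta$ and a partial product satisfying the following axioms.

- **(E1)** $1s=s$ for all $s$. If $st$ is defined, then so is $ts$, and $st=ts$.
- **(E2)** If $rs$ and $(rs)t$ are defined, then so are $st$ and $r(st)$, and $(rs)t=r(st)$.
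- **(E3)** For each $s$ there is a unique $s^*$ with $ss^*=\Delta$.
- **(E4)** $s\Delta$ is defined only for $s=1$.

This is an effect algebra [FB], written multiplicatively. The existence and value of a product $s_1\cdots s_n$ do not depend on order or bracketing. The product is cancellative, since $st=v$ gives $t=(sv^*)^*$. By (E2) and (E4), $st=1$ forces $s=t=1$.

Write $s\le t$ if $t=sr$ for some $r$. This is a partial order with minimum $1$ and maximum $\Delta$. The product $st$ is defined exactly when $t\le s^*$, and then $s^*=t(st)^*$. The map $r\mapsto tr$ is an order isomorphism $[1,t^*]\to[t,\Delta]$.

We call $E$ an **algebra** if $(E,\le)$ is a lattice. Its *atoms* are the minimal elements of $E\setminus\{1\}$. Two atoms are *orthogonal* if their product is defined. The *height* of $E$ is the largest number of atoms with product $\Delta$.

Let $M(E)$ be the monoid generated by $E$, with $1$ as identity and with relations $s\cdot t=(st)$ whenever $st$ is defined. The next lemma is a case of the standard germ construction. We include a proof to make clear that no length function is assumed.

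**Lemma 2.1.** If $E$ is an algebra, then $M=M(E)$ is a Garside monoid with central Garside element $\Delta$. Its simple elements are the elements of $E$, its atoms are those of $E$, and $\|\Delta\|$ is the height of $E$.

*Proof.* By associativity, the defining relations preserve the property "this word has a defined product in $E$, equal to $s$". So $E$ embeds in $M$ and is closed under taking divisors, and both divisibility orders restrict to $\le$ on $E$. In particular, $1$ is the only invertible element of $M$. The element $\Delta$ is central, since $s\Delta=ss^*s=\Delta s$.

*An action.* For $s\in E$ and $(r,g)\in E\times M$, put
$$s\star(r,g)=(sr_1,\;r'g),\qquad\text{where } r_1=s^*\wedge r\text{ and } r=r_1r'.$$
The element $1$ acts trivially. Suppose $st$ is defined. Then $(st)^*\le t^*$, so we can write $r=r_1r_2r_3$ with $r_1=(st)^*\wedge r$ and $r_1r_2=t^*\wedge r$. We have $t\star(r,g)=(tr_1r_2,\,r_3g)$ and
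$$s^*\wedge tr_1r_2=t\big((st)^*\wedge r_1r_2\big)=tr_1 .$$
Hence $s\star(t\star(r,g))=(str_1,\,r_2r_3g)=(st)\star(r,g)$. So $M$ acts on $E\times M$.

Put $g\star(1,1)=(\alpha(g),\omega(g))$, and let $E^n\subseteq M$ be the set of products of $n$ elements of $E$. The definition of $\star$ gives, for $s\in E$,
$$\alpha(g)\omega(g)=g,\qquad s\le\alpha(sg),\qquad \omega(\Delta g)=g,\qquad \omega(E^{n+1})\subseteq E^n .$$

*Cancellativity.* If $sg=sg'$ or $gs=g's$ with $s\in E$, multiplying by $s^*$ gives $\Delta g=\Delta g'$. Applying $\omega$ gives $g=g'$.

*Atomicity.* If $s\in E$ and $sg\in E^n$, then $g=\omega(s^*sg)\in E^n$. So every right divisor of $\Delta^n$ lies in the finite set $E^n$. The left and right divisors of $\Delta^n$ coincide, because it is central and $M$ is cancellative. Each $g\in E^n$ divides $\Delta^n$, so it has finitely many left divisors. A factorization of $g$ into $k$ nontrivial factors gives $k+1$ distinct left divisors. Thus $M$ is atomic.

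*Lcms and gcds.* If $s,t\in E$ left-divide $g$, then $s,t\le\alpha(g)$. So $s\vee t$ is their right-lcm in $M$, and it equals $st'=ts'$ with $s',t'\in E$.

By induction, any $x\in E^i$ and $y\in E^j$ have a right-lcm $xy'=yx'$ with $x'\in E^i$ and $y'\in E^j$. Indeed, write $x=x_1x_2$. If $x_1y_1=yx_1'$ is the lcm of $x_1,y$, and $x_2y_2=y_1x_2'$ is the lcm of $x_2,y_1$, then $xy_2=yx_1'x_2'$ is the lcm of $x,y$.

The left-gcd of two elements is the right-lcm of their finitely many common left divisors. By (E1), reversing words is an anti-automorphism of $M$, which gives lcms and gcds on the other side. $\square$

We need two sources of algebras. First, let
$$B_m=\{1,\Delta,a_1,b_1,\dots,a_m,b_m\},$$
where the only products not involving $1$ are $a_jb_j=b_ja_j=\Delta$. This is an algebra of height $2$.

Second, a direct product of two algebras is an algebra, and heights add. Its atoms are $(\alpha,1)$ and $(1,\beta)$, for atoms $\alpha,\beta$ of the factors. Atoms from different factors are always orthogonal.

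## 3. Pasting

**Lemma 3.1.** Let $T_1,\dots,T_N$ be disjoint algebras in which no atom is orthogonal to itself and $\Delta$ is not a product of fewer than three atoms. Suppose we are given pairwise disjoint three-element sets of atoms, called *triangles*, such that:

- **(P1)** the atoms of a triangle lie in three different $T_i$;
- **(P2)** for distinct triangles $A,A'$, at most one pair in $A\times A'$ consists of orthogonal atoms of the same $T_i$.

Form $S$ from the union of the $T_i$ by identifying all the elements $1$, and all the elements $\Delta$. Keep the old products, and add the new product
$$\alpha\beta=\gamma^*$$
for each ordering $(\alpha,\beta,\gamma)$ of each triangle. Then $S$ is an algebra. Its atoms are those of the $T_i$, and its height is the largest of their heights.

*Proof.* Call an element *proper* if it is neither $1$ nor $\Delta$. Each proper element lies in a unique $T_i$. The new products are well defined by (P1) and disjointness. Their values $\gamma^*$ are proper and are not atoms. Axioms (E1), (E3) and (E4) follow.

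For (E2) we may assume $r,s,t\ne1$. Then $rs$ is proper and is not an atom, so the product of $rs$ with $t$ is taken in some $T_i$. If $rs$ is an old product, then $r,s,t\in T_i$ and we are done. Otherwise $\{r,s,\gamma\}$ is a triangle and $rs=\gamma^*$. Since $\gamma^*t$ is defined in $T_i$, we have $1\ne t\le\gamma$, so $t=\gamma$. Then $st=r^*$ and $r(st)=\Delta=(rs)t$.

The order on $S$ consists of the orders on the $T_i$ and the relations $\alpha<\gamma^*$ for distinct $\alpha,\gamma$ in one triangle. In the latter case call $\gamma^*$ a *foreign* upper bound of $\alpha$. The atoms are unchanged. Since $S$ is finite and bounded, it is a lattice once any two distinct proper elements $s\in T_i$ and $t\in T_j$ have a join.

*Case 1: $i=j$.* A common upper bound $\gamma^*$ outside $T_i$ would put both $s$ and $t$ in the triangle of $\gamma$, contrary to (P1). So the join in $T_i$ is the join in $S$.

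*Case 2: $i\ne j$.* It suffices to show that $s,t$ have at most one proper common upper bound. Any such bound is foreign for $s$ or for $t$.

If $s,t$ lie in one triangle $\{s,t,\gamma\}$, the candidates are $s^*,t^*,\gamma^*$. The first two are excluded because no atom is orthogonal to itself.

Otherwise no bound is foreign for both, and there are only two candidates:

- $\gamma^*$, where $\gamma$ is the atom of $T_j$ in the triangle of $s$, and $\gamma t$ is defined;
- $\gamma'^*$, where $\gamma'$ is the atom of $T_i$ in the triangle of $t$, and $s\gamma'$ is defined.

If both occurred, the pairs $(\gamma,t)$ and $(s,\gamma')$ would violate (P2). So $S$ is a lattice.

Finally, a factorization of $\Delta$ into atoms either lies in one $T_i$, or contains two atoms of a triangle $\{\alpha,\beta,\gamma\}$, say $\alpha$ and $\beta$. In the second case the other factors multiply to $\gamma$, so there are exactly three factors. This gives the height. $\square$

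## 4. The counterexamples

### The construction

A **marked algebra** is an algebra $E$ with no self-orthogonal atom, together with a nonempty family $\mathcal T$ of pairwise disjoint ordered triples of distinct atoms. We require that no two atoms of the same triple be orthogonal.

From $(E,\mathcal T)$ we build a marked algebra $E'$. Let $B=B_{3|\mathcal T|}$, with its pairs of atoms labelled $a_{\tau,j},b_{\tau,j}$ for $\tau\in\mathcal T$ and $j\in\{1,2,3\}$. Take seven copies $T_i$ of $E\times B$, indexed by $i\in\mathbb Z/7$. Let $u_i\in T_i$ be the copy of $(\Delta_E,1)$.

For $i\in\mathbb Z/7$ and $\tau\in\mathcal T$, use the following notation:

- $(x_1,x_2,x_3)$ is the copy of $\tau$ in $T_i$;
- $a_j,b_j$ are the copies of $a_{\tau,j},b_{\tau,j}$ in $T_{i+j}$, for $j=1,2,3$.

The pair $(i,\tau)$ contributes three triangles,
$$\{x_1,b_1,a_2\},\qquad\{x_2,b_2,a_3\},\qquad\{x_3,b_3,a_1\}.\tag{1}$$

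**Lemma 4.1.** These data satisfy the hypotheses of Lemma 3.1.

*Proof.* The conditions on the $T_i$ and (P1) are clear. Any atom appearing in (1) determines $(i,\tau)$, so the triangles are disjoint.

An orthogonal pair of atoms in a copy of $E\times B$ is of one of three types:

1. an atom of $E$ and an atom of $B$;
2. two orthogonal atoms of $E$;
3. a pair $a_{\tau,j},b_{\tau,j}$.

Take distinct triangles coming from $(i,\tau)$ and $(i',\tau')$. Each has at most one atom in each copy, so each copy contributes at most one pair.

If $i\ne i'$, types 2 and 3 cannot occur. Type 1 can occur only in $T_i$, which requires $i-i'\in\{1,2,3\}$, or in $T_{i'}$, which requires $i'-i\in\{1,2,3\}$. These two conditions are incompatible modulo $7$.

If $i=i'$ and $\tau\ne\tau'$, only type 2 can occur, and only in $T_i$.

If $(i,\tau)=(i',\tau')$, only type 3 can occur. Any two of the triangles (1) are joined by exactly one pair $a_j,b_j$. This proves (P2). $\square$

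Let $E'$ be the pasted algebra, marked by all copies of the triples in $\mathcal T$. New products involve only atoms from different copies, so $E'$ is a marked algebra. Its height is that of $E$ plus $2$.

Let $E_1=B_3$, marked by the two triples $(a_1,a_2,a_3)$ and $(b_3,b_2,b_1)$. Put $E_{d+1}=(E_d)'$. By Lemma 2.1, $M(E_d)$ is a Garside monoid with $\|\Delta\|=2d$.

### The exchange identity

For integers $s,k\ge1$, a **block of shape $(s,k)$** in the monoid of a marked algebra is an element $(x_1^sx_2^sx_3^s)^k$, where $(x_1,x_2,x_3)$ is a marked triple. Its *size* is $3sk$.

**Lemma 4.2.** In $M(E')$, with the notation of (1) and $v_j=u_{i+j}$,
$$\Delta^s\,(x_1^sx_2^sx_3^s)^k=(b_1^*)^s\,(v_2^sv_3^sv_1^s)^k\,b_1^s.\tag{2}$$

*Proof.* We compute in the group of fractions, where $\Delta$ is central. The three atoms of a triangle commute and have product $\Delta$. The same holds for $v_j,a_j,b_j$. Therefore
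$$x_1^sx_2^sx_3^s=\Delta^{3s}\,b_1^{-s}\,(a_2^{-s}b_2^{-s})\,(a_3^{-s}b_3^{-s})\,a_1^{-s}=b_1^{-s}\,v_2^sv_3^sv_1^s\,b_1^s .$$
Raise this to the power $k$ and multiply by $\Delta^s$. $\square$

The cost $\Delta^s$ in (2) does not depend on $k$, and each $v_j^s$ can itself be factored into smaller blocks. We now iterate this.

### Counting blocks

Say that $g$ *contains $N$ blocks* of a given shape if $g=g_0W_1g_1\cdots W_Ng_N$, where the $W_i$ are blocks of that shape and the $g_i$ lie in the monoid. For positive integers $K,Q$, consider the following property of a marked algebra.

> **$P(K,Q)$:** for every shape, of size $\ell$ say, $\Delta^{K\ell}$ contains $KQ$ blocks of that shape.

Taking the shape $(1,1)$, we see that $P(K,Q)$ implies $\|\Delta^{3K}\|\ge3KQ$.

The algebra $E_1$ has $P(1,2)$, because
$$\Delta^{3sk}=(a_1^sa_2^sa_3^s)^k\,(b_3^sb_2^sb_1^s)^k .$$
Each inclusion $E\to T_i$ induces a homomorphism $M(E)\to M(E')$. It sends $\Delta_E$ to $u_i$ and sends blocks to blocks of the same shape. Since $u_i^\ell$ divides $\Delta^\ell$, every $E_d$ has $P(1,2)$.

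**Lemma 4.3.** Suppose $E_d$ has $P(K,Q)$ with $Q\ge2$. Then for every integer $t\ge1$, the algebra $E_{d+1}$ has $P\big(2(3Q^tK)^t,\;Q^t\big)$.

*Proof.* Put $m=Q^t$. Fix a shape, of size $\ell_0$, and call blocks of this shape *level $0$*. For $1\le e\le t$ put $\ell_e=3mK\ell_{e-1}$, and call blocks of shape $(K\ell_{e-1},m)$ *level $e$*. They have size $\ell_e$.

Let $W$ be a block of level $e\ge1$. By (2), the element $\Delta^{\ell_e/(3m)}W$ has a factorization with $3m$ factors of the form $u_i^{K\ell_{e-1}}$. By $P(K,Q)$, each of these contains $KQ$ blocks of level $e-1$. Their total size is $3mKQ\ell_{e-1}=Q\ell_e$.

Since $\Delta$ is central, we can treat several blocks at once. If $g$ contains level $e$ blocks of total size $L$, then $g\Delta^{L/(3m)}$ contains level $e-1$ blocks of total size $QL$.

By $P(1,2)$, the element $\Delta^{\ell_t}$ contains level $t$ blocks of total size $2\ell_t$. After $t$ steps we obtain level $0$ blocks of total size $2Q^t\ell_t$, in a power of $\Delta$ with exponent
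$$\ell_t+\frac{2\ell_t}{3m}\,(1+Q+\dots+Q^{t-1})\le2\ell_t .$$
As $2\ell_t=2(3mK)^t\ell_0$, this is the required property. $\square$

**Proof of Theorem B(1).** Start from $(K_1,Q_1)=(1,2)$ and apply Lemma 4.3 repeatedly with the same $t$. Then $E_d$ has $P(K_d,Q_d)$, where
$$Q_d=2^{t^{d-1}},\qquad K_d=2(3Q_dK_{d-1})^t .$$
We have $\log_2K_d\le4t^d+t\log_2K_{d-1}$, so $\log_2K_d\le4(d-1)t^d$. Thus $n_t=3K_d$ satisfies
$$n_t\le2^{4dt^d},\qquad\|\Delta^{n_t}\|\ge n_t\,2^{t^{d-1}} .$$
Given $n\ge2^{4d}$, take $t=\big\lfloor((\log_2n)/(4d))^{1/d}\big\rfloor$. Then $n_t\le n$, and
$$\|\Delta^n\|\ge\lfloor n/n_t\rfloor\,\|\Delta^{n_t}\|\ge\frac n2\,2^{t^{d-1}} .$$
This gives the stated bound for large $n$. $\square$

**Proof of Theorem A.** The algebra $E_2$ is pasted from seven copies of $B_3\times B_6$. It has $7\cdot18=126$ atoms, $7(8\cdot14-2)+2=772$ elements, and height $4$. We have just shown that $\|\Delta^n\|/n\to\infty$ in $M(E_2)$.

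Let $\Delta'$ be any Garside element of this monoid. Then $\Delta$ divides $\Delta'^k$ for some $k$. Since $\Delta$ is central, $\Delta^n$ divides $\Delta'^{kn}$. So $\Delta'$ is not tame either.

Now let $M$ be any Garside monoid with $\|\Delta\|\le3$. Put $w(1)=0$, $w(\Delta)=6$, and
$$w(s)=3+\|s\|-\|s^{-1}\Delta\|\ge2$$
for every other simple element $s$. Suppose $s,t\neq1$ and $st$ is simple. Write $\tilde s=\Delta^{-1}s\Delta$, which has the same norm as $s$.

- If $st=\Delta$, then $t^{-1}\Delta=\tilde s$, so $w(s)+w(t)=6$.
- Otherwise $\Delta=str=tr\tilde s$ with $s,t,r$ atoms. Then $w(s)=w(t)=2$ and $w(st)=4$.

So $w$ respects the presentation of $M$ and extends to an additive function. Hence $2\|\Delta^n\|\le w(\Delta^n)=6n$. $\square$

## 5. Ladders and positive conjugates

From now on $M$ is an arbitrary Garside monoid and $h=\|\Delta\|$. We no longer assume that $\Delta$ is central.

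A **ladder of size $k$** is a sequence of $k$ pairs $(p_i,q_i)$ in $G$ such that
$$p_i\le q_j\Delta\ \text{ for all } i,j,\qquad p_i\le q_j\ \text{ for } i<j,\qquad p_i\not\le q_i\ \text{ for all } i .$$

**Lemma 5.1.** Every ladder has size at most $h$.

*Proof.* Index the ladder by $1,\dots,k$. Put $y_0=q_1\wedge\dots\wedge q_k$ and $y_i=y_{i-1}\vee p_i$. Then $y_i\le\bigwedge_j q_j\Delta=y_0\Delta$. Also $y_{i-1}\le q_i$ and $p_i\not\le q_i$, so $y_{i-1}<y_i$. The chain $y_0<\dots<y_k\le y_0\Delta$ factors $\Delta$ into at least $k$ nontrivial elements. $\square$

**Proof of Theorem C.** Let $m=\sup g'\ge0$, and suppose $\sup g>hm$. For $k\in\mathbb Z$ put
$$F(k)=\sup(g^k)-km .$$
Writing $g=xg'x^{-1}$, we get $F(k)\le\sup x+\sup x^{-1}$ for $k\ge0$. So $F$ has a maximum $F_0$ on the nonnegative integers. Let $k_0\geq 0$ be the least integer where it is attained. Since
$$F_0\ge F(1)>(h-1)m\ge0=F(0),$$
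we have $k_0\ge1$. If $1-h\le k<0$, then $g^k\le1$, so $F(k)\le(h-1)m<F_0$. Consequently
$$F(k)<F_0\ \text{ for } k_0-h\le k<k_0,\qquad F(k)\le F_0\ \text{ for } k\ge k_0 .$$

For $0\le i\le h$ put
$$p_i=g^{k_0+i}\Delta^{-(k_0+i)m},\qquad q_i=g^i\Delta^{F_0-1-im} .$$
Then $p_i\le q_j\Delta^e$ holds exactly when $F(k_0+i-j)\le F_0-1+e$. So these pairs form a ladder of size $h+1$, contradicting Lemma 5.1.

Thus every conjugate of $g'$ in $M$ is one of the finitely many divisors of $\Delta^{hm}$. $\square$

## 6. The upper bound

For $x\le y$ in $G$, put
$$\delta(x,y)=\min\{m\ge0:y\le x\Delta^m\}.$$
This is positive if $x<y$. It does not increase when $[x,y]$ is replaced by a subinterval.

An interval $[a,b]$ **carries** a ladder if $p_i\le a$ and $b\le q_i\Delta$ for all $i$. Its subintervals then carry the same ladder. If $a<b$, appending the pair $(b,\,a\Delta^{\delta(a,b)-1})$ gives a larger ladder. By Lemma 5.1,
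$$\text{an interval }[a,b]\text{ with }a<b\text{ carries no ladder of size }\ge h.\tag{3}$$

The next lemma shows that a subinterval on which a certain monotone function varies little can be trimmed to carry two more pairs.

**Lemma 6.1.** Suppose $[a,b]$ carries a ladder of size $k$, and let $R=\delta(a,b)$. There is a nondecreasing function $\nu:[a,b]\to\{0,\dots,2R\}$ with the following property. For all $x\le y$ in $[a,b]$ there is an order-preserving map $\pi:[x,y]\to[x,y]$ such that:

1. $\delta(\pi v,\pi w)\ge\delta(v,w)-(\nu(y)-\nu(x))$ for all $v\le w$ in $[x,y]$;
2. either $\pi$ is constant, or $[\pi x,\pi y]$ carries a ladder of size $k+2$.

*Proof.* For $0\le m\le R$ put $a_m=a\Delta^m\wedge b$. For $v\in[a,b]$ define
$$\lambda(v)=\min\{m:v\le a_m\},\qquad\mu(v)=\max\{m:a_m\le v\},\qquad\nu=\lambda+\mu .$$
Both $\lambda$ and $\mu$ are nondecreasing, with values in $\{0,\dots,R\}$.

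Given $x\le y$, put $\lambda_0=\lambda(x)$ and $\mu_0=\mu(y)$, and define
$$\pi v=(v\wedge a_{\lambda_0})\vee a_{\mu_0} .$$
This map preserves order. It sends $[x,y]$ into itself, because $x\le a_{\lambda_0}$ and $a_{\mu_0}\le y$.

Let $e_1=\lambda(y)-\lambda(x)$ and $e_2=\mu(y)-\mu(x)$, and let $v\in[x,y]$. The element $v\Delta^{-e_1}$ lies below $v$, $b$ and $a\Delta^{\lambda_0}$. Also $a_{\mu_0}\le a_{\mu(x)}\Delta^{e_2}\le v\Delta^{e_2}$. Hence
$$v\Delta^{-e_1}\le\pi v\le v\Delta^{e_2} .$$
For $v\le w$ this gives $w\le(\pi w)\Delta^{e_1}\le v\Delta^{e_2+\delta(\pi v,\pi w)+e_1}$, which proves assertion 1.

If $\mu_0\ge\lambda_0$, then $\pi$ is constant. Otherwise, extend the given ladder $(p_i,q_i)_{1\le i\le k}$ at both ends by
$$(p_0,q_0)=(a_{\mu_0+1}\Delta^{-1},\;y\Delta^{-1}),\qquad(p_{k+1},q_{k+1})=(x,\;a\Delta^{\lambda_0-1}) .$$
Note that $p_0=a\Delta^{\mu_0}\wedge b\Delta^{-1}$. We check the conditions.

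- Every $p_i$ lies below $\pi x$. Indeed $p_0\le a_{\mu_0}$, and the others lie below $x$.
- Every $q_i\Delta$ lies above $\pi y$, because $\pi y$ lies below $y$, $b$ and $a_{\lambda_0}$. In particular $p_i\le q_j\Delta$ for all $i,j$.
- For $1\le i\le k$ we have $p_0\le b\Delta^{-1}\le q_i$ and $p_i\le a\le q_{k+1}$. Also $p_0\le a\Delta^{\mu_0}\le q_{k+1}$.
- We have $p_0\not\le q_0$ by maximality of $\mu(y)$, and $p_{k+1}\not\le q_{k+1}$ by minimality of $\lambda(x)$.

This proves assertion 2. $\square$

A **chain** $C$ is a sequence $x_0<\dots<x_t$ in $G$ with $t\ge1$. Its *steps* are the numbers $\delta(x_{i-1},x_i)$. Its *length* $\operatorname{len}C$ is their sum, and its *diameter* is $\delta(x_0,x_t)$. It carries a ladder if $[x_0,x_t]$ does.

For $0<\varepsilon\le1$ define
$$A_1(\varepsilon)=2,\qquad A_j(\varepsilon)=\big(32A_{j-1}(\varepsilon/2)\big)^{5/\varepsilon} .$$
By induction, $\log A_j(\varepsilon)\le\kappa_j\varepsilon^{1-j}$ for a constant $\kappa_j$ depending only on $j$.

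**Proposition 6.2.** Suppose $h\le2d$, $1\le j\le d$ and $0<\varepsilon\le1$. Let $C$ be a chain of diameter $R$ that carries a ladder of size $2(d-j)$, and whose steps are all at least some real number $r>0$. Then
$$\operatorname{len}C\le A_j(\varepsilon)\,R\,(R/r)^\varepsilon .$$

*Proof.* We use induction on $j$. Apply Lemma 6.1 to the interval spanned by $C$, obtaining $\nu$.

Suppose $j=1$, and let $x<y$ be consecutive in $C$. The larger ladder would have size $2d\ge h$, so $\pi x=\pi y$ by (3). Hence $\delta(x,y)\le\nu(y)-\nu(x)$. Summing gives $\operatorname{len}C\le2R$.

Now let $j\ge2$. Write $A=A_j(\varepsilon)$, $A'=A_{j-1}(\varepsilon/2)$ and $K=R/r\ge1$. We use a second induction, on $\lfloor\log_2K\rfloor$. So we may assume the assertion for this $j$ and $\varepsilon$ whenever the ratio of the diameter to the step bound is at most $K/2$.

*Cutting into pieces.* Group the points of $C$ by the value of $\lfloor2\nu/r\rfloor$. There are at most $4K+1$ groups, each consisting of consecutive points. This divides $C$ into at most $8K+1\le9K$ consecutive subchains, called *pieces*. A piece is either a single step between two groups, or a subchain on which $\nu$ varies by less than $r/2$.

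Let $P$ be a piece, of diameter $R_P$. We claim that
$$\operatorname{len}P\le4A'R_P\,(R_P/r)^{\varepsilon/2}.\tag{4}$$
This is clear for a single step. Otherwise apply the map $\pi$ associated with the endpoints of $P$. Each step decreases by less than $r/2$, so it keeps at least half its size. The image is therefore a chain with steps at least $r/2$ and diameter at most $R_P$. It carries a ladder of size $2(d-j+1)$. The case $j-1$, with $\varepsilon/2$, gives
$$\operatorname{len}P\le2A'R_P\,(2R_P/r)^{\varepsilon/2},$$
which implies (4).

For $m\ge0$ put $D_m=(32A'\,2^m)^{2/\varepsilon}$.

*Small pieces.* By (4), the pieces with $R_P<D_0r$ have total length at most
$$9K\cdot4A'\cdot D_0r\cdot32A'=1152\,A'^2D_0R\le\tfrac12AR .$$
The last inequality holds because $A\ge(32A')^3D_0$.

*Large pieces.* Fix $m\ge0$, and suppose there are pieces with $D_mr\le R_P<D_{m+1}r$. Their initial points, followed by the final point of the last one, form a chain. Each of its steps is at least the diameter of the corresponding piece, hence at least $D_mr$. It has diameter at most $R$ and carries the same ladder as $C$. Since $D_m\ge2$, the second induction gives
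$$\sum_PR_P\le AR\,(K/D_m)^\varepsilon ,$$
where the sum runs over these pieces. By (4), their total length is at most
$$4A'D_{m+1}^{\varepsilon/2}\cdot ARK^\varepsilon D_m^{-\varepsilon}=2^{-m-2}ARK^\varepsilon .$$

Summing over $m$ and adding the small pieces, we get
$$\operatorname{len}C\le\tfrac12AR+\tfrac12ARK^\varepsilon\le ARK^\varepsilon .\qquad\square$$

**Proof of Theorem B(2).** A factorization of $\Delta^n$ into $\|\Delta^n\|$ atoms gives a chain from $1$ to $\Delta^n$. Its steps all equal $1$, its diameter is $n$, and it carries the empty ladder. Proposition 6.2 with $j=d$ and $r=1$ gives
$$\|\Delta^n\|\le n\exp\big(\kappa_d\varepsilon^{1-d}+\varepsilon\log n\big).$$
For $n\ge3$ take $\varepsilon=(\log n)^{-1/d}$. The theorem follows with $C_d=\kappa_d+1$. $\square$

## References

- **[CMW]** R. Charney, J. Meier, K. Whittlesey, *Bestvina's normal form complex and the homology of Garside groups*, Geom. Dedicata 105 (2004). arXiv:math/0202228.
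- **[De]** P. Dehornoy, *Groupes de Garside*, Ann. Sci. École Norm. Sup. 35 (2002). arXiv:math/0111157.
- **[DDGKM]** P. Dehornoy, with F. Digne, E. Godelle, D. Krammer, J. Michel, *Foundations of Garside Theory*, EMS Tracts in Mathematics 22, 2015.
- **[DSS]** M. Develin, F. Santos, B. Sturmfels, *On the rank of a tropical matrix*, in Combinatorial and Computational Geometry, MSRI Publ. 52, 2005.
- **[FB]** D. J. Foulis, M. K. Bennett, *Effect algebras and unsharp quantum logics*, Found. Phys. 24 (1994).
- **[Go]** T. Gobet, *A new Garside structure on torus knot groups and some complex braid groups*, arXiv:2209.02291.
- **[Gr]** R. J. Greechie, *Orthomodular lattices admitting no states*, J. Combin. Theory Ser. A 10 (1971).
- **[HH]** T. Haettel, J. Huang, *New Garside structures and applications to Artin groups*, arXiv:2305.11622.
- **[Le]** S. J. Lee, *Garside groups are strongly translation discrete*, J. Algebra 309 (2007). arXiv:math/0411470.
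- **[Pi]** M. Picantin, *Cyclic amalgams, HNN extensions, and Garside one-relator groups*, arXiv:1306.5724.
- **[Ru]** W. Rump, *Von Neumann algebras, L-algebras, Baer\*-monoids, and Garside groups*, Forum Math. 30 (2018).
- **[S1]** H. Sibert, *Extraction of roots in Garside groups*, Comm. Algebra 30 (2002).
- **[S2]** H. Sibert, *Tame Garside monoids*, J. Algebra 281 (2004).
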